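\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\Lm}{L_{\min}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
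\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}

\title[Archimedean Components of New Cusp Forms]{On the Archimedean Components of New Cusp Forms for Congruence Subgroups of an Almost Simple Lie Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moy and Mui\'c used supercuspidal representations to construct infinitely many new cusp forms for congruence subgroups of an almost simple group. For an arbitrary finite family of levels, we count the new forms whose archimedean component lies in a window of fixed radius in the tempered dual. The window may go to infinity in any way, and the $K$--type is not fixed. Under a local non--vanishing condition, every distant window with the right central character contains a new form. In particular, all but finitely many discrete series with that central character occur.
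\end{abstract}

\maketitle

\section{Introduction}

A basic question about a congruence subgroup is whether it has cusp forms that do not come from larger groups, and which representations of the real group these forms generate. Moy and Mui\'c \cite{MM} constructed infinitely many such forms from Poincar\'e series and supercuspidal representations. Here we dispense with the supercuspidal representations, and we determine how the new forms are distributed over the whole tempered dual.

Let $G$ be a simply connected, absolutely almost simple group over $\bbQ$ with center $Z$, and assume that $G_\infty=G(\bbR)$ is not compact. Put $G_f=G(\bbA_f)$ and $[G]=G(\bbQ)\backslash G(\bbA)$. For an open compact subgroup $L\subset G_f$ let $\Gamma_L=G(\bbQ)\cap L$. Strong approximation identifies $L^2_{cusp}([G])^L$ with $L^2_{cusp}(\Gamma_L\backslash G_\infty)$.

Let $\calF$ be a finite family of open compact subgroups of $G_f$ with a least element $\Lm$. We write $L^2_{new}$ for the orthogonal complement of
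$$
\sum_{L\in\calF,\ L\ne \Lm}L^2_{cusp}(\Gamma_L\backslash G_\infty)
$$
in $L^2_{cusp}(\Gamma_{\Lm}\backslash G_\infty)$, and $m_{new}(\pi)$ for the multiplicity of $\pi\in\hat G_\infty$ in it. The main theorem of \cite{MM} says that $L^2_{new}$ has infinitely many irreducible summands under two assumptions. The groups in $\calF$ must be factorizable. Also, at some primes where $G$ is quasi--split there must be supercuspidal representations whose tensor product has vectors fixed by $\Lm$, but none fixed by another member of $\calF$.

We make neither assumption. Let $\calN\subset\ell^2(G_f/\Lm)$ be the space of functions whose sum over every coset $gL$, with $L\in\calF$ and $L\neq\Lm$, is zero. For a character $\omega$ of the finite group $Z(\bbQ)$, let $\calN_\omega$ be the part of $\calN$ on which $Z(\bbQ)$ acts by $\omega^{-1}$. Set
$$
\kappa(\omega)=|Z(\bbQ)|\cdot\|\mathrm{pr}_{\calN_\omega}1_{\Lm}\|^2 ,
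$$
where $\mathrm{pr}$ is the orthogonal projection. Since $\calN_\omega$ is stable under left translation, $\kappa(\omega)>0$ if and only if $\calN_\omega\ne0$.

Let $MAN$ be a cuspidal parabolic subgroup of $G_\infty$, and let $\sigma$ be a discrete series representation of $M$ with Harish-Chandra parameter $\lambda_\sigma$. We identify $\fa=\mathrm{Lie}(A)$ with its dual by the Killing form. For $\nu\in\fa_\bbC$, let $I(\sigma,\nu)$ be the representation obtained from $\sigma\otimes e^\nu$ by normalized induction. The group $Z(\bbQ)$ acts on it by a character $\omega_\sigma$. For $\nu\in\fa$ and $\varepsilon>0$ we define the \emph{window}
$$
B(\sigma,\nu,\varepsilon)=\{\text{irreducible constituents of }I(\sigma,i\nu'):\ \nu'\in\fa,\ |\nu'-\nu|<\varepsilon\}.
$$
If $M=G_\infty$, the window is the single point $\sigma$. Let $\mu$ be the Plancherel measure of $G_\infty$.

\begin{Thm}\label{main}
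Let $\calF$ be any finite family of open compact subgroups of $G_f$ with a least element $\Lm$. Fix $\varepsilon>0$, and put $B=B(\sigma,\nu,\varepsilon)$. Then
$$
\sum_{\pi\in B}m_{new}(\pi)=\big(\kappa(\omega_\sigma)+o(1)\big)\,\vol(\Gamma_{\Lm}\backslash G_\infty)\,\mu(B)
$$
as $|\lambda_\sigma|+|\nu|\to\infty$, uniformly over all $M$, $\sigma$ and $\nu$.
\end{Thm}

No regularity condition is imposed, so the parameters may stay next to the walls.

\begin{Cor}\label{main-cor}
Suppose that $\calN_\omega\neq0$, and consider representations on which $Z(\bbQ)$ acts by $\omega$.
\begin{itemize}
\item[(i)] All but finitely many such discrete series $\pi$ of $G_\infty$ occur in $L^2_{new}$. If $d(\pi)$ is the formal degree, then $m_{new}(\pi)\sim\kappa(\omega)\vol(\Gamma_{\Lm}\backslash G_\infty)\,d(\pi)$.
\item[(ii)] For each $\varepsilon>0$, every such window with $|\lambda_\sigma|+|\nu|$ large enough contains a summand of $L^2_{new}$.
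\item[(iii)] Every such type of a maximal compact subgroup occurs in infinitely many inequivalent tempered summands of $L^2_{new}$.
\end{itemize}
\end{Cor}
\begin{proof}
Parts (i) and (ii) are immediate. For (iii), take $MAN$ minimal, take $\sigma$ in the restriction of the given type to $M$, and apply (ii) with $\nu$ far from the walls.
\end{proof}

The assumptions of \cite{MM} imply $\calN\neq0$, so the corollary contains the main theorem of that paper. When the members of $\calF$ lie in one compact group, the condition $\calN_\omega\ne0$ is also necessary for a single new form to exist (Proposition \ref{criteria}). For general $\calF$ it is not: Proposition \ref{CM} gives a family with $\calN=0$ and infinitely many new forms.

In Section \ref{sec-main} we deduce Theorem \ref{main} from the next result, which is proved in Sections \ref{sec-real}--\ref{sec-hecke}. Here $\Pi=\Pi_\infty\otimes\Pi_f$ runs over the cuspidal representations of $G(\bbA)$, and $m(\Pi)$ is the multiplicity in $L^2_{cusp}([G])$.

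\begin{Thm}\label{hecke}
Fix $\varepsilon>0$ and $h\in C_c^\infty(G_f)$, and put $B=B(\sigma,\nu,\varepsilon)$. As $|\lambda_\sigma|+|\nu|\to\infty$,
$$
\sum_{\Pi_\infty\in B}m(\Pi)\tr\Pi_f(h)=\Big(\sum_{z\in Z(\bbQ)}\omega_\sigma(z)^{-1}h(z)+o(1)\Big)\vol([G])\,\mu(B).
$$
Moreover, for fixed $L$, the sum of $m(\Pi)\dim\Pi_f^L$ over those $\Pi$ for which $\Pi_\infty$ is not tempered and has infinitesimal character within a fixed distance of $\lambda_\sigma+i\nu$ is $o(\mu(B))$.
\end{Thm}

The earlier results for general groups that we know concern either a fixed $K$--type or regular discrete series. Weyl's law for spherical cusp forms on split adjoint groups is due to Lindenstrauss and Venkatesh \cite{LV}. For an arbitrary fixed $K$--type, see M\"uller \cite{Mu1,Mu2} and Maiti \cite{Ma}. Finis and Lapid \cite{FL} obtained a power saving for the spherical spectrum of Chevalley groups. Finis and Matz \cite{FM} treated Hecke operators and local asymptotics on the spherical spectrum of split classical groups and $G_2$. In the weight aspect, Shin and Templier \cite{ST} counted discrete series packets of regular weight, and Dalal \cite{Da} separated the members of such packets. Brumley and Mili\'cevi\'c \cite{BM} handle all archimedean types for $GL_2$, and the spherical type for $GL_n$. Several of these works give error terms. We give no rate of convergence, and our level is fixed.

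Like \cite{Mui,MM}, we work with compactly supported Poincar\'e series, and we do not use Arthur's trace formula. The relation between two places that removes the non--cuspidal spectrum is the idea of \cite{LV}, and we use it through positivity, as in \cite{FL}. The treatment of the non--tempered spectrum is modelled on \cite{DKV}. The additional work lies in making all estimates uniform in the $K$--type, and in separating representations that have the same infinitesimal character and the same $K$--types.

Section \ref{sec-ex} contains examples of families $\calF$, and Section \ref{sec-sl} treats principal congruence subgroups of $SL_n$.

\section{Proof of Theorem \ref{main}}\label{sec-main}

In this section we assume Theorem \ref{hecke}. Choose a finite set of primes $S$ such that each $L\in\calF$ is a product $L_S\times K^S$, with the same $K^S\subset G^S$, and such that $Z(\bbQ)$ projects into $K^S$. We write $L$ for $L_S$, and we give $\Lm$ and $K^S$ volume one. Let $e_L$ be the idempotent attached to $L$, and let $\mu_S$ be the Plancherel measure of $G_S$. For $\pi\in\hat G_S$ put
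$$
n(\pi)=\dim\{v\in\pi^{\Lm}:\ \pi(e_L)v=0\text{ for all }L\in\calF,\ L\ne\Lm\}.
$$
The following lemma is a case of Sauvageot's density principle \cite{Sa}. We include a proof.

\begin{Lem}\label{density}
Let $\mu'$ and $\mu_j$ ($j\ge1$) be positive measures on $\hat G_S$, with $\mu'$ bounded by a multiple of $\mu_S$. If $\int\tr\pi(h)\,d\mu_j\to\int\tr\pi(h)\,d\mu'$ for all $h\in C_c^\infty(G_S)$, then $\int n\,d\mu_j\to\int n\,d\mu'$.
\end{Lem}
\begin{proof}
Take an open subgroup $J\subset\Lm$ that is normal in a special maximal compact subgroup and has Iwahori decompositions for the standard parabolic subgroups. We consider only $\pi$ with $\pi^J\neq0$. Let $\mathcal H$ be the Hecke algebra of $J$. Then $n(\pi)$ is the nullity on $\pi^J$ of $h_0=e_J-e_{\Lm}+\sum_{L\neq\Lm}e_L$.

The dimensions of the $\pi^J$ are bounded \cite{Be}. So the closure $\calY$ of the set of their characters on $\mathcal H$ is compact, and each $y\in\calY$ is the character of a finite sum of such modules. We define $n(y)$ additively. Passing to a subsequence, we may assume that $\mu_j$ converges to a measure $\mu_\infty$ on $\calY$. If we split each $y$ into its constituents, $\mu_\infty$ becomes $\mu'$, by the uniqueness of the decomposition of a trace \cite[\S8.8]{Di}.

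Up to unramified twist, there are finitely many pairs consisting of a standard parabolic subgroup $P$ and a discrete series $\rho$ of its Levi factor with $I_P(\rho)^J\ne0$. Let $U_\rho$ be the set of unramified characters $\psi$ for which $I_P(\rho\psi)^J$ is irreducible and $h_0$ has maximal rank on it. This set is Zariski open and non--empty. Call $\pi$ exceptional if it is not tempered, or if it is a constituent of some $I_P(\rho\psi)$ with $\psi$ unitary and $\psi\notin U_\rho$. By the Plancherel formula \cite{Wa}, the exceptional set is $\mu_S$--null. Hence $\mu_\infty$--almost every $y$ has no exceptional constituent. It suffices to show that for such $y$, and unitary $\pi_k\to y$, we have $n(\pi_k)\to n(y)$.

By the Langlands classification we may assume that $\pi_k\subset I_P(\rho\psi_k)$, with $(P,\rho)$ fixed and $|\psi_k|$ in the closed negative chamber. Let $a$ be a central element of the Levi factor that strictly contracts the unipotent radical. The non--zero eigenvalues of $\delta_P(a)^{-1/2}e_Jae_J$ on $\pi^J$ are the values at $a$ of the exponents of $\pi$ along $P$ \cite[\S4]{Ca}. They have modulus at most $1$ if $\pi$ is tempered, while for $\pi_k$ one of them has modulus $|\psi_k(a)|$. Eigenvalues vary continuously on $\calY$, so $\limsup|\psi_k(a)|\le1$. We may therefore assume that $\psi_k$ tends to a unitary character $\psi$.

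Every constituent $\pi$ of $y$ occurs in $I_P(\rho\psi)$. Otherwise some $h\in\mathcal H$ acts by $1$ on $\pi^J$ and by $0$ on $I_P(\rho\psi)^J$. The eigenvalues of $h^**h$ on $I_P(\rho\psi_k)^J$ then tend to $0$, although $y(h^**h)\ge1$. It follows that $\psi\in U_\rho$. For large $k$ we get $\psi_k\in U_\rho$ and $\pi_k^J=I_P(\rho\psi_k)^J$. Thus $y$ is the character of $I_P(\rho\psi)^J$, and $n(\pi_k)=n(y)$.
\end{proof}

We now prove Theorem \ref{main}. Take a sequence of windows $B_j$ tending to infinity, with $\omega_\sigma=\omega$ constant, and put
$$
\mu_j=\frac1{\vol([G])\,\mu(B_j)}\sum_{\Pi_\infty\in B_j}m(\Pi)\dim(\Pi^S)^{K^S}\,\delta_{\Pi_S}.
$$
Let $\mu'$ be $|Z(\bbQ)|$ times the restriction of $\mu_S$ to the representations on which $Z(\bbQ)$ acts by $\omega^{-1}$. Theorem \ref{hecke} and Plancherel inversion give the hypothesis of Lemma \ref{density}. We have $\vol([G])=\vol(\Gamma_{\Lm}\backslash G_\infty)$, and $\int n\,d\mu_j$ is the sum in Theorem \ref{main} divided by $\vol([G])\mu(B_j)$. Finally, $\int n\,d\mu'=\kappa(\omega)$, by the Plancherel formula applied to $\mathrm{pr}_{\calN_\omega}1_{\Lm}$. This proves the theorem.

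\section{Representations of $G_\infty$ and test functions}\label{sec-real}

\subsection{Notation and known results}
The group $G_\infty$ is connected. Let $K$ be a maximal compact subgroup, $\theta$ the Cartan involution, and $\ft$ a Cartan subalgebra of $\mathrm{Lie}(K)$. Let $\fh\supset i\ft$ be the real span of the roots of the Cartan subalgebra containing $\ft$. We denote by $W$ its Weyl group and by $\calL$ its weight lattice. Real and imaginary parts in $\fh_\bbC$ refer to $\fh$. An irreducible representation $\pi$ has an infinitesimal character $\lambda_\pi\in\fh_\bbC/W$. A type $\tau\in\hat K$ has a highest weight $\Lambda_\tau\in i\ft$ and an isotypic projection $E_\tau$. Given a positive system, $x^+$ is the dominant point of $Wx$, and $\calC$ is the cone spanned by the positive roots. Put
$$
\beta(\lambda)=\prod_{\alpha>0}(1+|\langle\lambda,\alpha\rangle|).
$$

We fix representatives $MA$ of the conjugacy classes of cuspidal Levi subgroups, with $\theta$--stable Cartan subgroups $H=T_MA$ such that $\ft_M\subset\ft$. We identify $i\ft_M\oplus\fa$ with $\fh$ by an inner automorphism that fixes $\ft_M$. Then $\theta$ becomes an automorphism $\theta_M\in W\theta$ of the root system, equal to $1$ on $i\ft_M$ and to $-1$ on $\fa$. We write $x_M=(x+\theta_Mx)/2$.

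A discrete series $\sigma$ of $M$ is given by an $M$--regular $\lambda_\sigma\in i\ft_M$ and a character $\delta$ of $T_M$ with differential $\lambda_\sigma-\rho_M$. Here $\rho_M$ is half the sum of the roots of $M$ that are positive on $\lambda_\sigma$. These data are unique up to conjugacy \cite[\S XII.8]{Kn}. Every character of $T_M$ is the restriction of a character $e^\xi$ of $H$ with $\xi\in\calL$. In particular $\lambda_\sigma\in\frac12\calL$. Only boundedly many $\sigma$ have a given $\lambda_\sigma$.

We use the following results.

\smallskip
\noindent(R1) \emph{Lowest $K$--types} \cite[\S\S5.3, 5.4, 6.5, 6.6]{Vo}. Every $\tau$ is a lowest $K$--type of $I(\sigma,\cdot)$ for exactly one pair $(M,\sigma)$ up to conjugacy, and every pair has a lowest $K$--type. If $\tau$ is lowest for $\sigma$, then it occurs once in $I(\sigma,\nu)$, and $\dist(\Lambda_\tau,W\lambda_\sigma)=O(1)$. If $\tau$ also occurs in $I(\sigma',\cdot)$ for a pair not conjugate to $(M,\sigma)$, then $|\lambda_{\sigma'}|<|\lambda_\sigma|$. Every irreducible admissible representation is the subquotient $J(\sigma,\nu,\tau)$ of some $I(\sigma,\nu)$ that contains a lowest $K$--type $\tau$, and $(M,\sigma,\nu)$ is unique up to conjugacy. The tempered representations are those with $\re\nu=0$, and they are the constituents of these $I(\sigma,\nu)$.

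\smallskip
\noindent(R2) \emph{Unitarity} \cite[Chapters VIII, XVI]{Kn}. If $J(\sigma,\nu,\tau)$ is unitary, then $\re\nu=O(1)$, and $w\nu=-\bar\nu$ for some $w$ in the stabilizer $W_\sigma$ of $\sigma$ in $N_K(H)/T_M\subset W$.

\smallskip
We call $\nu\in\fa$ \emph{$\eta$--regular} if $|u\nu-\nu|>\eta$ for every automorphism $u$ of the root system that does not fix $\fa$ pointwise. The other $\nu$ lie within $O(\eta)$ of finitely many proper subspaces of $\fa$. We call a unitary $J(\sigma,\nu,\tau)$ $\eta$--regular if $\im\nu$ is. In that case the element $w$ in (R2) is trivial on $\fa$, since it fixes $\im\nu$. So $\re\nu=0$, and the representation is tempered. It is all of $I(\sigma,\nu)$, by Harish-Chandra's irreducibility theorem \cite[Chapter XIV]{Kn}.

\smallskip
\noindent(R3) \emph{Plancherel measure} \cite{HC}. On the series $I(\sigma,i\nu)$, the density of $\mu$ is
$$
c_\sigma\prod_{\alpha>0}|\langle\lambda_\sigma+i\nu,\alpha\rangle|\prod_{\alpha>0\text{ real}}\big|\tanh(\pi\langle\nu,\alpha^\vee\rangle/2)\big|^{\pm1},
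$$
where $c_\sigma$ takes finitely many positive values. So the density is $\ll\beta(\lambda_\sigma+i\nu)$ always, and it is $\gg_\eta\beta(\lambda_\sigma+i\nu)$ for $\eta$--regular $\nu$. In particular
\begin{equation}\label{window}
\mu(B(\sigma,\nu,\varepsilon))\asymp_\varepsilon\beta(\lambda_\sigma+i\nu).
\end{equation}

\noindent(R4) \emph{Multipliers} \cite[Theorem III.4.2]{Ar}. Let $f\in C_c^\infty(G_\infty)$ be $K$--finite on both sides, and let $a$ be the Fourier--Laplace transform of a compactly supported $W$--invariant distribution on $\fh$. There is $f_a\in C_c^\infty(G_\infty)$ with $\pi(f_a)=a(\lambda_\pi)\pi(f)$ for all irreducible admissible $\pi$. The support of $f_a$ is bounded in terms of the two given supports alone.

\subsection{Multiplicities of $K$--types}
Let $X_i$ be a basis of $\fg=\mathrm{Lie}(G_\infty)$ that is adapted to $\theta$ and orthonormal for the usual inner product. Put $\Delta=1-\sum X_i^2$. The letter $N$ denotes exponents that depend only on $G$.

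\begin{Lem}\label{Ktypes}
Let $\pi\in\hat G_\infty$ contain $\tau$. Then
$$
W\re\lambda_\pi\subset\Lambda_\tau^+-\calC+O(1),\qquad[\pi:\tau]\ll\big(1+\dist(\re\lambda_\pi,W\Lambda_\tau)\big)^N,
$$
and $\Delta$ acts on $E_\tau\pi$ by a scalar $\asymp1+|\Lambda_\tau|^2+|\im\lambda_\pi|^2$.
\end{Lem}
\begin{proof}
Realize $\pi$ in $I(\sigma,\nu)$ as in (R1). By (R2), $\re\lambda_\pi=\lambda_\sigma+O(1)$. The restriction of $\sigma$ to $M^0$ is a sum of boundedly many discrete series with conjugate parameters, and we treat each of them separately. Call its parameter $\lambda_\sigma$, choose the positive system so that $\lambda_\sigma$ is dominant, and write $\Lambda=\Lambda_\tau$.

Blattner's formula \cite{HS} expresses the multiplicities of the $(K\cap M^0)$--types as alternating sums of values of a partition function $q$. This function is supported in $\calC$ and grows polynomially. By Frobenius reciprocity, $[\pi:\tau]$ is therefore at most a sum of boundedly many expressions
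$$
\sum_x\dim(\tau_x)\,q(x_M-\lambda_\sigma-c),\qquad c=O(1),
$$
where $x\in i\ft$ runs over the weights of $\tau$. Such an $x$ lies in the convex hull of the extreme weights of $\tau$, which belong to $W\Lambda$. Also $\theta_Mx\in Wx$. If $x$ contributes, then in the identity
$$
\Lambda^+-\lambda_\sigma-c=(x_M-\lambda_\sigma-c)+\tfrac12(\Lambda^+-x)+\tfrac12(\Lambda^+-\theta_Mx)
$$
all three terms on the right lie in $\calC$. This gives the first claim.

As $\calC$ contains no line, each of the three terms is $O(d)$, where $d=1+|\Lambda^+-\lambda_\sigma|$. The vector $\Lambda^+-x$ is a convex combination of vectors $\Lambda^+-x'\in\calC$ with $x'$ an extreme weight, so one of these is $O(d)$ too. Thus $x$ is within $O(d)$ of an extreme weight, and $\dim\tau_x\ll d^N$ by the Poincar\'e--Birkhoff--Witt theorem. Only polynomially many $x$ contribute, and the second claim follows.

The Casimir eigenvalues of $K$ and $G_\infty$ show that $\Delta$ acts by
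$$
2|\Lambda|^2-|\re\lambda_\pi|^2+|\im\lambda_\pi|^2+O(1+|\Lambda|).
$$
Since $\Delta\ge1$, and $|\re\lambda_\pi|\le|\Lambda|+O(1)$ by (R1), we obtain the last claim.
\end{proof}

\subsection{Test functions}\label{test}
Fix a constant $C_0$. We say that $\lambda\in\fh_\bbC$ and $\tau\in\hat K$ are \emph{matched} if $\dist(\re\lambda,W\Lambda_\tau)\le C_0$. For a matched pair we use a positive system with $|\re\lambda-\Lambda_\tau^+|\le C_0$, and we put
$$
T=|\lambda|,\qquad D=\dim\tau\cdot\beta(\lambda),\qquad t(\pi)=\dist(W\lambda_\pi,\lambda).
$$
We assume $T\geq2$. Lemma \ref{Ktypes} and (R3) give, for large $N$,
\begin{equation}\label{mass}
\int(1+t(\pi))^{-N}\,\tr(E_\tau|\pi)\,d\mu(\pi)\ll D .
\end{equation}

Let $\Omega=\{z\in\fh_\bbC:\re z\in x_0-\calC\}$, with $x_0$ deep in $\calC$ in terms of $C_0$. By Lemma \ref{Ktypes}, $w\lambda_\pi-\lambda\in\Omega$ for all $w\in W$ and all unitary $\pi$ containing $\tau$. So the multiset $\{w\lambda_\pi-\lambda\}_{w\in W}$ is a point of the compact space
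$$
\calX=(\Omega\cup\{\infty\})^{|W|}/S_{|W|},
$$
which does not depend on $(\lambda,\tau)$. In this way functions on $\calX$ become functions of $\pi$.

For $b$ smooth and compactly supported in the open dominant chamber, put $\hat b(z)=\int b(x)e^{\langle z,x\rangle}dx$. For $z\in\Omega$ and $x\in\supp b$ we have $\re\langle z,x\rangle\le O(1)-c|\re z|$ with $c>0$. Hence $\hat b$ and its derivatives decrease rapidly on $\Omega$. The functions
$$
a_b(\{z_i\})=\sum_i\hat b(z_i)
$$
are continuous on $\calX$ and vanish at the point $(\infty,\dots,\infty)$. They separate the points of $\calX$, because distinct exponentials are linearly independent. Let $\calP$ be the algebra without unit generated by the $a_b$ and their complex conjugates. By the Stone--Weierstrass theorem, $\calP$ is dense in the space $C_0(\calX)$ of continuous functions that vanish at $(\infty,\dots,\infty)$.

\begin{Lem}\label{testfn}
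Let $P\in\calP$. For each matched pair there is $f_P\in L^2(G_\infty)$, supported in a compact set independent of the pair, such that $\pi(f_P)=P(\pi)E_\tau$ for all $\pi\in\hat G_\infty$. We have
$$
\|f_P\|_2^2\ll D,\qquad\|\Delta^{-1/2}f_P\|_2^2\ll D/T^2,\qquad\|\Delta^{-1/2}\pi(f_P)\|\ll1/T,
$$
where $\Delta$ acts on $L^2(G_\infty)$ through left translation. If $P=a_b$, then $\pi(f_P)=\sum_w\hat b(w\lambda_\pi-\lambda)E_\tau$ for all irreducible admissible $\pi$.
\end{Lem}
\begin{proof}
We have $P(\pi)\ll_j(1+t(\pi))^{-j}$ for every $j$. By Lemma \ref{Ktypes}, $\Delta^{-1/2}\ll(1+t(\pi))/T$ on $E_\tau\pi$. So the estimates follow from \eqref{mass} and the Plancherel formula, once $f_P$ exists.

Convolutions and adjoints reduce the existence to the case $P=a_b$. The function $a(\zeta)=\sum_w\hat b(w\zeta-\lambda)$ is a multiplier as in (R4), with support in $W\supp b$. Apply it to a Dirac sequence projected to the type $\tau$ on both sides. The resulting functions have bounded support. By \eqref{mass} and dominated convergence they converge in $L^2$, and hence in $L^1$. Their limit is $f_P$.
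\end{proof}

\section{Compactly supported Poincar\'e series}\label{sec-poinc}

Fix $h\in C_c^\infty(G_f)$, and an open compact subgroup $L$ under which $h$ is bi--invariant. We give $L$ volume one, and put $\Gamma=\Gamma_L$, $X=\Gamma\backslash G_\infty$ and $V=\vol X=\vol([G])$. Let $R$ denote the right regular action. Define
$$
d\mu_h(\pi)=V\sum_{z\in Z(\bbQ)}\omega_\pi(z)^{-1}h(z)\,d\mu(\pi),
$$
where $\omega_\pi$ is the central character.

By reduction theory, $G_\infty=\Gamma\mathcal QA^+C_1$. Here $\mathcal Q\subset G(\bbQ)$ is finite, $C_1$ is compact, and $A^+$ is the closed positive chamber of a maximal $\bbQ$--split torus, of dimension $r$ say. Let $X_Y$ be the image in $X$ of the part where the component $a\in A^+$ satisfies $|\log a|\le Y$. Fix $\phi\in C_c^\infty(G_\infty)$ with $\phi\ge0$ and $\int\phi=1$. The rapid decay of cusp forms \cite[I.2.10--I.2.12]{MW}, together with Sobolev's lemma, gives an integer $k$ such that
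$$
|\varphi(qacy)|\ll e^{-|\log a|}\|\Delta^k\varphi\|_2\qquad(q\in\mathcal Q,\ a\in A^+,\ c\in C_1,\ y\in\supp\phi)
$$
for all smooth cuspidal vectors $\varphi\in L^2(X)$. Given $T\geq2$, we set
$$
Y=(2k+1)\log T,\qquad\chi(x)=\int\phi(y)1_{X_Y}(xy^{-1})\,dy .
$$
Then $0\le\chi\le1$, and
\begin{equation}\label{decay}
\int_X(1-\chi)|\varphi|^2\ll T^{-2}\|\varphi\|_2^2\qquad\text{if $\varphi$ is cuspidal and }\|\Delta^k\varphi\|_2\ll T^{2k}\|\varphi\|_2 .
\end{equation}

For operators on $L^2(X)$ put $\|\sA\|_\chi=\|\chi^{1/2}\sA\|_{HS}$ and $\calT(\sA)=\mathrm{Tr}(\chi^{1/2}\sA\chi^{1/2})$. Then
$$
|\calT(\sA\sB^*)|\le\|\sA\|_\chi\|\sB\|_\chi,\qquad\|\sA\sB\|_\chi\le\|\sA\|_\chi\|\sB\| .
$$

\begin{Prop}\label{geom}
Let $f_1,f_2\in L^2(G_\infty)$ be supported in a fixed compact set, with $\|f_1\|_2\le 1$, $\|f_2\|_2\le1$ and $\|\Delta^{-1/2}f_1\|_2\le1/T$. Then, uniformly as $T\to\infty$,
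$$
\calT\big(R(f_1)R(h)R(f_2)^*\big)=\int\tr\big(\pi(f_1)\pi(f_2)^*\big)\,d\mu_h(\pi)+o(1).
$$
\end{Prop}

We need two lemmas. Let $\ell$ be the left regular representation of $G_\infty$, and let $d(g)$ be the distance from $g$ to $Z(\bbR)$ in a left invariant Riemannian metric. The first lemma adapts the smoothing argument of Ricci and Stein \cite{RS}.

\begin{Lem}\label{smooth}
There are $c,N>0$ such that, for non--central $g$ in a fixed compact set, the operator $\sA=\int\phi(y)\ell(y^{-1}gy)\,dy$ satisfies $\|\sA v\|\ll d(g)^{-N}T^{-c}$ whenever $\|v\|\le1$ and $\|\Delta^{-1/2}v\|\le1/T$.
\end{Lem}
\begin{proof}
Let $n=\dim G$. We have $\|\sA v\|^{2n}\le\|(\sA^*\sA)^nv\|$ and
$$
(\sA^*\sA)^n=\int_{G_\infty^{2n}}\prod_j\phi(y_j)\ \ell(\Psi(y))\,dy,\qquad\Psi(y)=\prod_{j=1}^{2n}y_j^{-1}g^{(-1)^j}y_j .
$$
Let $\Psi'(y):\fg^{2n}\to\fg$ be the differential in left invariant frames, and put $J(g,y)=\det(\Psi'\,{}^t\Psi')$. The image of $\Psi'$ is the sum over $j$ of the spaces $\Ad(u_jy_j^{-1})(1-\Ad g)\fg$, where $u_j$ depends only on $g$ and $y_{j+1},\dots,y_{2n}$. Choosing $y_{2n},y_{2n-1},\dots$ in turn, we can make these spaces arbitrary conjugates of $(1-\Ad g)\fg\neq0$. Since $\fg$ is simple, $J(g,\cdot)$ is not identically zero.

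The functions $J(g,\cdot)$ lie in a fixed finite dimensional space of real analytic functions, and they depend analytically on $g$. By \L ojasiewicz's inequality, $\|J(g,\cdot)\|\gg d(g)^{N_1}$. On a compact set, the functions $J'$ of norm one in such a space satisfy $\vol\{|J'|\le s\}\ll s^{c_1}$ for some $c_1>0$ \cite[Proposition 3.4]{KM}.

Let $\psi$ be a smooth function with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Split the integral by inserting $\psi(J/s)$ and $1-\psi(J/s)$, with $0<s<1$. The second part has norm $\ll(s\,d(g)^{-N_1})^{c_1}$. Call the first part $\sB$. By Cramer's rule, $\Psi'$ has a right inverse of the form $J^{-1}$ times a smooth matrix. We use it to lift $X_i$ to a vector field on $\{J>0\}$, and we integrate by parts. This gives $\|\sB\,\ell(X_i)\|\ll s^{-2}$.

Now $v=v_0-\sum_i\ell(X_i)v_i$, where $v_0=\Delta^{-1}v$ and $v_i=\ell(X_i)v_0$. Moreover $\|v_0\|^2+\sum_i\|v_i\|^2=\|\Delta^{-1/2}v\|^2$. Hence $\|\sB v\|\ll s^{-2}/T$. Take $s=T^{-1/3}$.
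\end{proof}

\begin{Lem}\label{count}
Let $\Sigma=G(\bbQ)\cap\supp h$, and let $C\subset G_\infty$ be compact. For $\eta>0$,
$$
\int_{X_Y}\#\{\gamma\in\Sigma\setminus Z(\bbQ):\ x^{-1}\gamma x\in C,\ d(x^{-1}\gamma x)\le\eta\}\,dx\ll\min(1,\eta)\,Y^r .
$$
\end{Lem}
\begin{proof}
Put $n_C(x)=\#\{\gamma\in\Sigma:x^{-1}\gamma x\in C\}$. The set $X_Y$ is covered by the images of $O(Y^r)$ sets $x_jC_2$, with $C_2$ a fixed compact set. On $x_jC_2$ we have $n_C(x)\le\#\{\gamma\in\Sigma:\gamma x\in x_jC_2C\}$. The integral of the right side over $X$ is $|\Sigma/\Gamma|\vol(C_2C)$. Therefore $\int_{X_Y}n_C\ll Y^r$.

Now let $\eta$ be small and $z\in Z(\bbR)$. Let $\Sigma_z$ be the set of non--central $\gamma\in\Sigma$ with $x^{-1}\gamma x$ in the $\eta$--ball about $z$. It suffices to prove that $|\Sigma_z|\ll\eta\,n_{C_3}(x)$ for a fixed compact set $C_3$.

Suppose that $\gamma\in\Sigma_z$. The characteristic polynomial of $\Ad\gamma$ has bounded denominators and is close to that of the identity. So $\Ad\gamma$ is unipotent, and $\gamma=z'u$ with $z'\in Z(\bbQ)$ and $u\neq1$ unipotent. Since $u$ has bounded denominators, $u^m\in\Gamma$ for an integer $m\geq1$ that depends only on $h$ and $L$. Thus $x^{-1}\Gamma x$ contains an element $\exp U$ with $0<|U|\ll\eta$. Passing to a power, we may assume that $c_2\eta\le|U|\le2c_2\eta$, with $c_2$ a large constant. For $0\le j\le c_3/\eta$, with $c_3>0$ small, the $\eta$--balls about $\exp(jU)z$ are disjoint and lie in a fixed compact set $C_3$. Each contains at least $|\Sigma_z|$ points of $x^{-1}\Sigma x$, because $\Gamma\Sigma=\Sigma$.
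\end{proof}

\begin{proof}[Proof of Proposition \ref{geom}]
The kernel of $R(f_1)R(h)$ is the Poincar\'e series $\sum_{\gamma\in G(\bbQ)}h(\gamma)f_1(x^{-1}\gamma y)$. Put $F(g)=\langle\ell(g^{-1})f_1,f_2\rangle$. By unfolding, the left side of the proposition equals
$$
\int_X\chi(x)\sum_{\gamma}h(\gamma)F(x^{-1}\gamma x)\,dx=\int_{X_Y}\sum_\gamma h(\gamma)\tilde F(x^{-1}\gamma x)\,dx,
$$
where $\tilde F(g)=\int\phi(y)F(y^{-1}gy)\,dy$. The central $\gamma$ give the main term, by the Plancherel formula and because $\vol X_Y\to V$. The function $\tilde F$ is bounded by $1$ and supported in a fixed compact set. By Lemmas \ref{smooth} and \ref{count}, the other $\gamma$ contribute $\ll(\eta+\eta^{-N}T^{-c})(\log T)^r$ for any $0<\eta<1$. Take $\eta=T^{-c/(N+1)}$.
\end{proof}

\section{Proof of Theorem \ref{hecke}}\label{sec-hecke}

We keep the notation of Sections \ref{sec-real} and \ref{sec-poinc}, and we introduce the measures
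$$
\calD=\sum_\Pi m(\Pi)\tr\Pi_f(h)\,\delta_{\Pi_\infty}-\mu_h,\qquad\calM=\sum_\Pi m(\Pi)\dim\Pi_f^L\ \delta_{\Pi_\infty}
$$
on $\hat G_\infty$. Note that $|\calD|\ll\calM+\mu$. A bounded Borel function on $\hat G_\infty$ acts on $L^2(X)$ through the central decomposition, and we use the same letter for the operator.

In the next three lemmas, $(\lambda,\tau)$ is a matched pair, and $\Phi$ and $g$ are as follows.
\begin{itemize}
\item $\Phi$ is a $W$--invariant function on $\fh_\bbC$, supported within distance $C_0$ of $W\lambda$, with supremum and Lipschitz constant at most $C_0$. We write $\Phi(\pi)=\Phi(\lambda_\pi)$.
\item $g$ is either the Dirac mass at $1\in G_\infty$, or a function supported in a fixed compact set with $\|g\|_2^2\le C_0D$.
\end{itemize}
All $o$--terms refer to $T\to\infty$. They are uniform in these data for each fixed $C_0$, which may be as large as we please.

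\begin{Lem}\label{local}
We have
$$
\calT\big(\Phi E_\tau R(h)R(g)E_\tau\big)=\int\Phi(\pi)\tr(E_\tau\pi(g))\,d\mu_h(\pi)+o(D).
$$
\end{Lem}
\begin{proof}
Fix $\psi\in C_c^\infty(\fh_\bbC)$ with $\psi\ge0$ and $\psi(z)=1$ for $|z|\le C_0$. Then $\Phi(\zeta)=\sum_w\varphi(w\zeta-\lambda)$, where
$$
\varphi(z)=\Phi(\lambda+z)\,\psi(z)\Big/\max\Big(1,\sum_w\psi(w(\lambda+z)-\lambda)\Big).
$$
The functions $\varphi$ are uniformly bounded, uniformly Lipschitz, and supported in $\supp\psi$. Choose a real $Q\in\calP$ with $Q\ge1$ on all multisets that meet $\supp\psi$. On the representations containing $\tau$ we then have $\Phi=\Psi Q^2$, where $\Psi$ lies in a fixed compact subset of $C_0(\calX)$. The operator in the lemma is $\sA\sB^*$, with
\begin{equation}\label{AB}
\sA=R(f_Q)\Psi R(h),\qquad\sB=R(f_Q*g^*).
\end{equation}
By Lemma \ref{testfn}, both $f=f_Q$ and $f=f_Q*g^*$ satisfy $\|f\|_2^2\ll D$ and $\|\Delta^{-1/2}f\|_2^2\ll D/T^2$. So Proposition \ref{geom} gives $\|R(f_Q)\|_\chi^2\ll D$ and $\|\sB\|_\chi^2\ll D$.

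Given $\eta>0$, we can approximate $\Psi$ within $\eta$ by a member $P$ of a finite subset of $\calP$ that does not depend on the data. Replacing $\Psi$ by $P$ changes both sides of the asserted formula by $O(\eta D)$, by the Cauchy--Schwarz inequality. After this replacement, the formula is Proposition \ref{geom} for suitable multiples of $f_{PQ}$ and $f_Q*g^*$.
\end{proof}

Let $e$ be the projection of $L^2(X)$ onto the orthogonal complement of the cusp forms, and let $\mathbf 1$ be the characteristic function of $\{t(\pi)\le C_0\}$. We shall use partitions of unity on $\fh_\bbC/W$. For each $\eta>0$ there are $O_\eta(1)$ invariant functions $\Phi_j\ge0$, with Lipschitz constants $O_\eta(1)$ and supports of diameter less than $\eta$ in $\fh_\bbC/W$, such that
\begin{equation}\label{partition}
\mathbf 1\le\sum_j\Phi_j\le 1_{\{t\le C_0+1\}} .
\end{equation}

\begin{Lem}\label{eis}
We have $\|e\mathbf 1E_\tau\|_\chi^2=o(D)$.
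\end{Lem}
\begin{proof}
Fix a prime $p$ at which $G$ is split and $L=K_pL^p$ with $K_p$ hyperspecial. By Langlands' spectral decomposition \cite{MW}, the non--cuspidal part of $L^2([G])$ is a direct integral of irreducible subquotients $\Pi$ of representations induced from cuspidal, not necessarily unitary, representations $\varrho$ of proper standard Levi subgroups.

For each such Levi subgroup, fix a non--trivial rational cocharacter $y$ of its center. The central character of $\varrho$, composed with $y$, is a Hecke character $\psi|\cdot|^s$ with $\psi$ of finite order. If $\Pi_f^L\ne0$, then $\psi$ is unramified at $p$ and has conductor bounded in terms of $L$. So $\psi^m=1$ for a fixed $m\ge1$. Suitable representatives $\lambda_{\Pi_\infty}$ of the infinitesimal character and $c_p$ of the Satake parameter satisfy $\langle\lambda_{\Pi_\infty},y\rangle=s$ and $y(c_p)^m=p^{-ms}$. Hence there is a finite $W$--stable set of non--zero cocharacters such that, for any choice of representatives,
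\begin{equation}\label{relation}
\arg y'(c_p)^m\equiv-m\log p\cdot\im\langle\lambda_{\Pi_\infty},y\rangle\pmod{2\pi}
\end{equation}
for some $y$ and $y'$ in this set.

Take $\Phi_j$ as in \eqref{partition}. On the support of $\Phi_j$, the relation \eqref{relation} confines one of the $\arg y'(c_p)^m$ to a union of $O(1)$ arcs of length $O(\eta)$. We may take these arcs from a finite list that depends only on $\eta$. The spherical Plancherel measure at $p$ has bounded density on the compact dual torus \cite{Mac}, so the set of these $c_p$ has Plancherel measure $O(\eta)$. The spherical Hecke algebra is dense in the continuous functions on the compact unitary spherical dual. We thus find an element of it whose transform is non--negative on that dual, is at least $1$ on the set just described, and has Plancherel integral $O(\eta)$. It too comes from a finite list depending only on $\eta$.

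Let $h_j$ be the tensor product of this element with $1_{L^p}$. Then $h_j(z)\ll\eta$ for $z\in Z(\bbQ)$, and
$$
e\mathbf 1E_\tau\le\sum_j\Phi_jE_\tau R(h_j).
$$
Lemma \ref{local} and \eqref{mass} give $\calT(e\mathbf 1E_\tau)\le O(\eta D)+o(D)$, and $\eta$ is arbitrary.
\end{proof}

\begin{Lem}\label{cusp}
We have $\displaystyle\int\Phi(\pi)\tr(E_\tau\pi(g))\,d\calD(\pi)=o(D)$.
\end{Lem}
\begin{proof}
Let $\sA$ and $\sB$ be as in \eqref{AB}. By Lemma \ref{eis}, $\calT(\sA e\sB^*)=o(D)$. Put $\sA_1=\sA(1-e)\mathbf 1$ and $\sB_1=\sB(1-e)\mathbf 1$, so that $\sA(1-e)\sB^*=\sA_1\sB_1^*$. The ranges of $\sA_1$ and $\sB_1$ lie in the cuspidal subspace of type $\tau$ with $t(\pi)\le C_0$. On that subspace $\Delta\ll T^2$, by Lemma \ref{Ktypes}. Now \eqref{decay} shows that the Hilbert--Schmidt norms of $\sA_1$ and $\sB_1$ are $O(D^{1/2})$, and that
$$
\mathrm{Tr}(\sA_1\sB_1^*)=\calT(\sA_1\sB_1^*)+O(D/T^2).
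$$
The left side is the cuspidal part of the integral in the lemma. Apply Lemma \ref{local}.
\end{proof}

\begin{Lem}\label{irreg}
Let $\lambda\in\fh_\bbC$ tend to infinity, and let $\eta>0$ be small. For the measure $\calM+\mu$, the set $\{t(\pi)\le C_0\}$ has measure $O(\beta(\lambda))$. The subset of those $\pi$ that are not $\eta$--regular has measure at most $(O(\eta)+o(1))\beta(\lambda)$.
\end{Lem}
\begin{proof}
For $\mu$ this follows from (R3). Let $\pi=J(\sigma,\nu,\tau)$ be unitary with $t(\pi)\le C_0$. By (R1) and (R2), $\dist(\re\lambda,W\Lambda_\tau)=O(1)$. This leaves $O(1)$ choices of $\tau$. We fix one, and with it $\sigma$. For $\Phi\geq0$, Lemma \ref{cusp} with $h=1_L$ and $g$ the Dirac mass gives
\begin{equation}\label{upper}
\int\Phi(\pi)[\pi:\tau]\,d\calM\ll\int\Phi(\pi)[\pi:\tau]\,d\mu+o(\beta(\lambda)).
\end{equation}
Together with \eqref{mass}, this proves the first claim.

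Let $\mathcal S$ be the union of the orbits $W(\lambda_\sigma+\nu)$, over those $\nu\in\fa_\bbC$ for which $\im\nu$ is not $\eta$--regular. Choose $\Phi$ with values in $[0,1]$ and Lipschitz constant $O(1/\eta)$, equal to $1$ on $\mathcal S\cap\{t\le C_0\}$, and supported within $\eta$ of this set. Suppose that $I(\sigma',i\nu')$ contains $\tau$ and has its infinitesimal character in $\supp\Phi$. For some $w\in W$, the vector $x=w\lambda_{\sigma'}-\lambda_\sigma\in\frac12\calL$ is within $\eta$ of $\fa$. Since $x_M\in\frac14\calL$ and $\eta$ is small, $x\in\fa$. Therefore
$$
|\lambda_{\sigma'}|^2=|\lambda_\sigma|^2+|x|^2,
$$
and by (R1) we may take $\sigma'=\sigma$. Moreover, $\nu'$ is within $O(\eta)$ of one of finitely many subspaces of $\fh$ of dimension less than $\dim\fa$. By (R3), the integral on the right of \eqref{upper} is $O(\eta\beta(\lambda))$.
\end{proof}

Non--tempered representations are never $\eta$--regular. So Lemma \ref{irreg} and \eqref{window} prove the second assertion of Theorem \ref{hecke}.

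For the first assertion we must go further. If $w\in W$ fixes $\lambda_\sigma$ and preserves $\fa$, then $I(\sigma,i\nu)$ and $I(\sigma,iw\nu)$ have the same infinitesimal character and the same $K$--types, but they need not be equivalent. We separate them by tensoring with a finite dimensional representation, using the following result.

\smallskip
\noindent(R5) \emph{Translation} \cite{Zu}, \cite[\S\S7.2, 8.2]{Vo}. Let $F$ be a finite dimensional representation. If $\pi$ is irreducible, the constituents of $\pi\otimes F$ have infinitesimal characters $\lambda_\pi+\xi$, with $\xi$ a weight of $F$. The character of $I(\sigma,\nu)\otimes F$ is a sum, over the weights $\xi$ with multiplicity, of virtual characters with infinitesimal character $\lambda_\sigma+\nu+\xi$. If $\xi$ is dominant for the roots of $M$ that are positive on $\lambda_\sigma$, the corresponding term is the character of $I(\sigma_\xi,\nu+\xi-\xi_M)$, where $\sigma_\xi$ has the data $(\lambda_\sigma+\xi_M,\delta e^\xi)$.

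\begin{Lem}\label{separate}
Fix $\eta>0$. Let $\nu\in\fa$ be $\eta$--regular, and put $\lambda=\lambda_\sigma+i\nu$. There is a function $S_{\sigma,\nu}$ on $\hat G_\infty$ with the following properties.
\begin{itemize}
\item[(i)] $\int\Phi\,S_{\sigma,\nu}\,d\calD=o(\beta(\lambda))$, uniformly for $\Phi$ as above.
\item[(ii)] Let $\eta'$ be small in terms of $\eta$, and let $t(\pi)<\eta'$. Then $S_{\sigma,\nu}(\pi)=O(1)$, with a constant independent of $\eta$. If in addition $\pi$ is $\eta$--regular, then
$$
S_{\sigma,\nu}(\pi)=1_{B(\sigma,\nu,\eta')}(\pi)+O_\eta(\eta').
$$
\end{itemize}
\end{Lem}
\begin{proof}
Let $(\lambda_\sigma,\delta)$ be the data of $\sigma$, and choose the positive system so that $\lambda_\sigma$ is dominant. We first find $\xi\in\calL$, of bounded norm, such that
\begin{itemize}
\item[(a)] $\xi$ is dominant for $M$;
\item[(b)] $\delta e^\xi$ is the square of a character of $T_M$;
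\item[(c)] the only roots orthogonal to $\lambda'=\lambda_\sigma+\xi_M$ are the real roots, that is, those in $\fa$.
\end{itemize}
The squares have finite index among the characters of $T_M$, so some bounded $\xi_0$ satisfies (b). Fix $\xi_1\in\calL\cap i\ft_M$ that is strictly dominant for $M$ and orthogonal only to the real roots. Then $\xi=\xi_0+2k\xi_1$ works for a bounded $k$: condition (a) holds for large $k$, and each non--real root excludes at most one $k$.

By (c), the stabilizer of $\lambda'$ in $W$ is generated by the reflections in real roots. These are realized in $N_K(H)$. Such a reflection $s_\alpha$ multiplies $x\in T_M$ by $\alpha^\vee(\alpha(x))^{-1}$, which has order at most two because $\alpha(x)=\pm1$. So by (b),
\begin{equation}\label{stab}
\text{the stabilizer of $\lambda'$ in $W$ is realized in $N_K(H)$ and fixes }\delta e^\xi .
\end{equation}

Let $F$ be the irreducible representation with extreme weight $\xi$, let $\Theta_F$ be its character, and let $\tau'$ be a lowest $K$--type for $\sigma_\xi$. For $w\in W$ and a weight $\xi'$ of $F$ with $(w,\xi')\ne(1,\xi)$, we claim that
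$$
z_{w,\xi'}=w(\lambda+\xi')-(\lambda+\xi)\quad\text{satisfies}\quad|z_{w,\xi'}|\gg_\eta1 .
$$
If $w$ does not fix $\fa$ pointwise, this holds because $\nu$ is $\eta$--regular. Otherwise $w$ lies in the complex Weyl group of $M$, and $z_{w,\xi'}\in\frac12\calL$, so we need only show that $z_{w,\xi'}\neq0$. This is clear for $w=1$. For $w\neq1$, both $\lambda_\sigma$ and $\lambda_\sigma+\xi$ are strictly dominant for $M$, and hence $|w^{-1}(\lambda_\sigma+\xi)-\lambda_\sigma|>|\xi|\ge|\xi'|$. The claim follows.

Fix $b_0$ as in \S\ref{test} with $\hat b_0(0)=1$, and define $b$ by
$$
\hat b(z)=\hat b_0(z)\prod_{(w,\xi')\neq(1,\xi)}\Big(1-\frac{\langle z,\bar z_{w,\xi'}\rangle}{|z_{w,\xi'}|^2}\Big).
$$
Then $b$ lies in a bounded subset, depending on $\eta$, of a fixed finite dimensional space of test functions. The $z_{w,\xi'}$ and their unit neighborhoods lie in $\Omega$, if $x_0$ is deep enough. So the multiplier $a(\zeta)=\sum_w\hat b(w\zeta-\lambda-\xi)$ satisfies
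\begin{equation}\label{interp}
a(\lambda+z+\xi')=1_{\xi'=\xi}+O_\eta(|z|)\qquad(|z|\le1).
\end{equation}
Let $f=f_{a_b}$ be the function of Lemma \ref{testfn} for the matched pair $(\lambda+\xi,\tau')$. Put $g=f\cdot\Theta_F$ and
$$
S_{\sigma,\nu}(\pi)=\frac{\tr\pi(g)}{\dim\tau'}=\frac{\tr(\pi\otimes F)(f)}{\dim\tau'} .
$$
We have $\tr\pi(g)=\sum_\tau\tr(E_\tau\pi(g))$, where $\tau$ runs over the $O(1)$ types with $\tau'\subset\tau\otimes F$. These are matched with $\lambda$ and have $\dim\tau\asymp\dim\tau'$. Also $\|g\|_2^2\ll_\eta\dim\tau'\cdot\beta(\lambda)$. Thus (i) follows from Lemma \ref{cusp}.

Now let $\lambda_\pi=\lambda+z$ with $|z|<\eta'$. By Lemma \ref{Ktypes}, $[\pi\otimes F:\tau']=O(1)$. By (R5) and \eqref{interp},
$$
S_{\sigma,\nu}(\pi)=[\pi':\tau']+O_\eta(\eta'),
$$
where $\pi'$ is the part of $\pi\otimes F$ with infinitesimal character $\lambda+z+\xi$. This gives the bound $O(1)$.

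Finally, let $\pi=I(\tilde\sigma,i\tilde\nu)$ be $\eta$--regular, attached to $\tilde M\tilde A$ and to the data $(\lambda_{\tilde\sigma},\tilde\delta)$. Choose $j\in W$ with $j(\lambda_{\tilde\sigma}+i\tilde\nu)=\lambda+z$. The automorphism $-j\theta_{\tilde M}j^{-1}$ fixes $j\tilde\nu$, so it moves $\nu$ by less than $2\eta'$. It therefore fixes $\fa$ pointwise, which means that $\fa\subset j\tilde\fa$. By symmetry $\fa=j\tilde\fa$. Also $j\lambda_{\tilde\sigma}=\lambda_\sigma$, since both lie in $\frac12\calL$. Hence $\tilde\xi=j^{-1}\xi$ is dominant for $\tilde M$. By (R5) and the claim above, $\pi'$ has the same $K$--types as $I(\tilde\sigma_{\tilde\xi},\cdot)$. The parameter $j^{-1}\lambda'$ of $\tilde\sigma_{\tilde\xi}$ has the same norm as $\lambda'$. So by (R1), $[\pi':\tau']$ is $1$ if $\tilde\sigma_{\tilde\xi}$ is conjugate to $\sigma_\xi$, and $0$ otherwise.

If $\pi\in B(\sigma,\nu,\eta')$, we may take $\tilde\sigma=\sigma$ and $j=1$, and we are in the first case. Conversely, suppose we are in the first case. After conjugating the data of $\pi$, we have $\tilde M=M$, $j^{-1}\lambda'=\lambda'$ and $\tilde\delta e^{\tilde\xi}=\delta e^\xi$. By \eqref{stab}, $j$ is realized in $N_K(H)$, and $(j\tilde\delta)e^\xi=j(\delta e^\xi)=\delta e^\xi$. So $j$ carries the data of $\tilde\sigma$ to those of $\sigma$. Thus $\pi\simeq I(\sigma,ij\tilde\nu)$, which lies in $B(\sigma,\nu,\eta')$.
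\end{proof}

We can now finish the proof of Theorem \ref{hecke}. Let $\lambda=\lambda_\sigma+i\nu$. By \eqref{window} we must show that $\calD(B)=o(\beta(\lambda))$. By polarization we may assume that $h=h_1*h_1^*$, so that $\calD+\mu_h$ and $\mu_h$ are positive measures.

Let $u:[0,\infty)\to[0,1]$ be Lipschitz with compact support. Put $U(\pi)=u(\dist(\nu',W_\sigma\nu))$ if $\pi$ is a constituent of $I(\sigma,i\nu')$, and $U(\pi)=0$ for all other $\pi$. By (R3), $1_B$ lies between two such functions whose $\mu$--integrals differ by an arbitrarily small multiple of $\beta(\lambda)$. So it suffices to prove that $\int U\,d\calD=o(\beta(\lambda))$ for fixed $u$.

Let $\eta$ be small, and let $\eta'$ be small in terms of $\eta$. Take $C_0$ so large that $t\le C_0$ on the support of $U$, and take $\Phi_j$ as in \eqref{partition}, with supports of diameter less than $\eta'$. Fix $j$, and consider the $\eta$--regular $\nu'$ with $\lambda_\sigma+i\nu'\in\supp\Phi_j$. If $\nu'$ and $\nu''$ are two of them, then $|w\nu'-\nu''|<\eta'$ for some $w\in W$. By $\eta$--regularity, $\dist(W_\sigma\nu',\nu'')$ is either less than $\eta'$ or more than $\eta-\eta'$. Hence we can choose at most $|W|$ of them, say $\nu_{jl}$, such that the windows $B(\sigma,\nu_{jl},\eta')$ are disjoint and contain all these $I(\sigma,i\nu')$. By Lemma \ref{separate}(ii), on $\supp\Phi_j$ the difference
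$$
U-\sum_lU\big(I(\sigma,i\nu_{jl})\big)\,S_{\sigma,\nu_{jl}}
$$
is $O_\eta(\eta')$ at $\eta$--regular representations, and $O(1)$ at the others. Multiply by $\Phi_j$, sum over $j$, and integrate against $\calD$. Lemmas \ref{separate}(i) and \ref{irreg} give
$$
\Big|\int U\,d\calD\Big|\le\big(O(\eta)+O_\eta(\eta')+o(1)\big)\beta(\lambda).
$$
We let $|\lambda|\to\infty$, then $\eta'\to0$, and then $\eta\to0$. This completes the proof.

\section{Examples of families $\calF$}\label{sec-ex}

\begin{Prop}\label{criteria}\
\begin{itemize}
\item[(i)] Let $S$ be a finite set of primes. Suppose that the groups in $\calF$ are factorizable, and that a square integrable representation of $G_S$ has vectors fixed by $\Lm$ but none fixed by another member of $\calF$. Then $\calN\ne0$.
\item[(ii)] If $\sum_{L\neq\Lm}[L:\Lm]^{-1}<1$, then $\calN\neq0$.
\item[(iii)] Suppose that $Z(\bbQ)$ and all members of $\calF$ lie in an open compact subgroup $J$. If $\calN_\omega$ contains a non--zero function on the finite set $J/\Lm$, then Corollary \ref{main-cor} applies. Otherwise $\calN_\omega=0$, and $\omega$ does not occur in $L^2_{new}$.
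\end{itemize}
\end{Prop}
\begin{proof}
For (i), take a matrix coefficient of a fixed vector, and multiply it by the characteristic function of $\Lm$ outside $S$. For (ii), integrate the inequality $n(\pi)\ge\dim\pi^{\Lm}-\sum_{L\ne\Lm}\dim\pi^L$ against $\mu_S$. In (iii), the projection onto the new vectors on which $Z(\bbQ)$ acts by $\omega^{-1}$ is given, in every unitary representation of $J$, by one and the same idempotent of $C^\infty(J)$. If it vanishes in the regular representation of $J$, then it is zero.
\end{proof}

Part (i) covers the families of \cite{MM}. By means of the Steinberg representation, it also covers an Iwahori subgroup together with the parahoric subgroups containing it. The method of \cite{MM} does not reach this family, because supercuspidal representations of an isotropic group have no Iwahori--fixed vectors.

When $\calN=0$, Theorem \ref{main} says that the new forms have density zero in the windows. In general they need not be absent, or even finite in number.

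\begin{Prop}\label{CM}
For $G=SL_2$ there is a family $\calF$ with $\calN=0$ such that $L^2_{new}$ contains infinitely many inequivalent irreducible representations.
\end{Prop}
\begin{proof}
Let $\Lm$ be the principal congruence subgroup of level $6$. Let $c=-1\in SL_2(\bbZ_3)$, and let $s_1,s_2\in SL_2(\bbZ_2)$ lift two distinct involutions of $SL_2(\mathbb F_2)\simeq S_3$. Let $\calF$ consist of $\Lm$, the three groups $\langle\Lm,c\rangle$, $\langle\Lm,s_1c\rangle$, $\langle\Lm,s_2c\rangle$, and the group obtained from $\Lm$ by replacing its factor at $2$ with $K'=aSL_2(\bbZ_2)a^{-1}$, where $a=\mathrm{diag}(2,1)$.

A vector $v$ fixed by $\Lm$ is new exactly when $cv=-v$, $v$ is fixed by $SL_2(\bbZ_2)$, and $e_{K'}v=0$. A non--zero element of $\calN$ would thus give a square summable function on the $3$--regular tree that is killed by the adjacency operator. That operator has no eigenvalues, so $\calN=0$.

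On the other hand, for $k\equiv1\pmod6$ and $k\ge7$, the series $\sum_{x\in\bbZ[e^{2\pi i/3}]}x^{k-1}q^{x\bar x}$ is a non--zero cuspidal Hecke eigenform of weight $k$ and level $3$. It is killed by $T_2$, since $2$ is inert in $\bbQ(\sqrt{-3})$. Its adelic lift $v$ is fixed by $GL_2(\bbZ_2)$ and by $\Lm$, and $cv=-v$ because $k$ is odd. The vector $e_{K'}v$ is a multiple of a translate of $T_2v$, so it vanishes. Hence a discrete series of weight $k$ occurs in $L^2_{new}$.
\end{proof}

\section{Some consequences for $SL_n$}\label{sec-sl}

Let $G=SL_n$ with $n\ge2$. Let $\calF$ consist of the principal congruence subgroups whose levels divide a given integer $m$. Then $L^2_{new}$ is the part of $L^2_{cusp}(\Gamma(m)\backslash G_\infty)$ orthogonal to the forms on all $\Gamma(d)$ with $d\mid m$ and $d<m$.

\begin{Cor}
Fix $\varepsilon>0$. If $m\ge3$, then $L^2_{new}$ has a summand in every window $B(\sigma,\nu,\varepsilon)$ with $|\lambda_\sigma|+|\nu|$ large enough. If $m\le2$, the same holds for the windows with trivial $\omega_\sigma$, and no other central character occurs.
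\end{Cor}
\begin{proof}
For $p^k\,\|\,m$, let $\calN_p$ be the space of functions on $SL_n(\bbZ/p^k)$ that are orthogonal to those coming from $SL_n(\bbZ/p^{k-1})$. Then $\calN$ contains $\bigotimes_p\calN_p$. The kernel of reduction has order greater than $2$. So $\calN_p\neq0$, and if $n$ is even and $p^k\ge3$, a dimension count shows that both signs of $-1$ occur in $\calN_p$. Thus $\calN_\omega\ne0$ for all $\omega$ when $m\geq3$. When $m\le2$, we have $Z(\bbQ)\subset\Gamma(m)$ and $\calN\neq0$. Now apply Corollary \ref{main-cor}.
\end{proof}

The last section of \cite{MM} produces new forms of a given $K$--type, with no control of their parameters, under the condition $m\ge3\prod_{p\mid m}p$. The corollary holds at every level, and it prescribes the archimedean component up to $\varepsilon$.

\end{document}
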